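\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalF}{\mathcal{F}}
\newcommand{\CalR}{\mathcal{R}}
\newcommand{\CalD}{\mathcal{D}}
\newcommand{\nloc}{n_{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The remainder in Shubin's trace formula]{Delone dynamical systems and sharp remainders in Shubin's trace formula}
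\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the remainder in Shubin's trace formula for finite range operators on Delone dynamical systems, uniformly in the energy. A general bound yields the optimal exponent for almost every cut and project scheme, and the exact worst case order $L\log L$ for convex samples of diameter $L$ in Penrose tilings. We then compare the eigenvalue count in a set $Q$ with the trace of the spectral projection over $Q$. For algebraic matrix elements the two differ by $O(\mathrm{volume}^{2/3}\,\mathrm{surface}^{1/3})$, without any ergodicity. This is sharp, and no power saving is valid for all finite range operators.
\end{abstract}

\maketitle

\section*{Introduction}

The number of electron states per unit volume of a solid can be computed in two ways. One may cut out a finite sample, count the eigenvalues of its hamiltonian and let the sample grow. Or one may stay in infinite volume and take the trace per unit volume of a spectral projection. Shubin's trace formula says that the answers agree. As cutting affects the hamiltonian only near the surface, one would like to know whether the error is a surface term. For a cubic sample of a crystal it is. For a quasicrystal there is no periodicity to exploit, and the integrated density of states may jump, so that estimates for smooth test functions do not suffice.

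Our starting point is \cite[Theorem 4.3]{LS1}, where Lenz and Stollmann state Shubin's formula for uniquely ergodic Delone dynamical systems in the sense of weak convergence. We supply this formula with a remainder that is uniform in the energy and in the Delone set. For an operator of finite range it depends only on the range and on the geometry of the system (Theorem \ref{main}). For model sets in $\RR^d$ with internal space $\RR^m$ and convex windows, and for convex samples of diameter $L$, the error in the number of eigenvalues is $O(L^{d-\min\{1,d/m\}+\varepsilon})$ for almost every lattice. This exponent is optimal. For the Penrose and Ammann--Beenker tilings the error is $O(L\log L)$, and for Penrose tilings the logarithm does occur (Theorems \ref{model} and \ref{penrose}).

We also treat the local form of the formula, in which the trace of the spectral projection is taken over the sample itself and no ergodicity is needed. Here the answer depends on arithmetic. For algebraic matrix elements the remainder is $O(L^{d-1/3})$ on every Delone dynamical system of finite type (Theorem \ref{local}). The number $1/3$ is optimal in every dimension, and for general matrix elements no positive number can take its place (Theorem \ref{sharp}).

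Earlier work is as follows. Convergence uniformly in the energy, without a rate, was proved by Lenz and Stollmann \cite{LS2} for strictly ergodic systems, and almost surely in great generality by Lenz and Veseli\'c \cite{LV}. The latter paper also contains the local formula with error $o(L^d)$, for a fixed continuous test function or a fixed atom. Explicit errors for coloured lattices are due to Lenz, M\"uller and Veseli\'c \cite{LMV}. Their method uses cubes of a single intermediate size $M$ and loses $L^d(1/M+M/L)\ge L^{d-1/2}$. The recent paper \cite{KSSV} on the Anderson model singles out this loss as the bottleneck of the method. For linearly repetitive sets, Lagarias and Pleasants \cite{LP} obtain a small power saving for real valued almost additive functions. Schmieding and Trevi\~no \cite{ST} give a refined expansion of Shubin's formula for self-affine Delone sets, including logarithmic factors, but only for polynomial test functions. For counting points and patterns in model sets, which corresponds to diagonal operators, see \cite{HJKW,HL,KL}.

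Our proofs borrow several ideas. Almost additivity of counting functions comes from \cite{LS2}. Summation over dyadic scales and Riesz products are tools of discrepancy theory \cite{Lac,Hal}. The arithmetic input is a variant of L\"uck's determinant argument \cite{Lu}. Further credits are given where they are due.

\section{Generalities on counting functions}

This section fixes the setting and introduces the sequence of numbers that will govern the remainder.

\medskip

We write $B_t$ for the closed ball of radius $t$ about $0$ and $|Q|$ for Lebesgue measure. The set of points at distance less than $t$ from the boundary of $Q$ is $\partial_tQ$. As in \cite{LS1}, a {\it Delone dynamical system of finite type} (DDSF) is a translation invariant set $\Omega$ of Delone sets in $\RR^d$, closed in the natural topology, such that for each $t$ there are only finitely many patterns $(\omega-x)\cap B_t$ with $x\in\omega\in\Omega$. Its elements are uniformly separated and have covering radius at most some common $R$.

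A family $A=(A_\omega)$ of operators on the spaces $\ell^2(\omega)$ has {\it range} $s$ if $A_\omega(x,y)$ vanishes for $\|x-y\|\ge s$ and depends only on $y-x$ and $(\omega-x)\cap B_s$. Its matrix elements then take finitely many values. All such operators are assumed selfadjoint. For a bounded Borel set $Q$, let $n(A_\omega,Q)(E)$ be the number of eigenvalues $\le E$ of the restriction $A_\omega|_Q$ to $\ell^2(\omega\cap Q)$. Given an invariant probability measure $\mu$ on $\Omega$, put
$$
\rho_A(I)=\frac1{|Q|}\int_\Omega\tr(\chi_Q\chi_I(A_\omega))\,d\mu(\omega),\qquad N_A(E)=\rho_A((-\infty,E]).
$$
By invariance this does not depend on $Q$, provided $|Q|>0$. It is the measure $\tau(\chi_I(A))$ of \cite{LS1}. The norm $\|\cdot\|_\infty$ is the supremum over $E\in\RR$. Unless stated otherwise, constants $C$ depend only on $\Omega$ and $s$.

A maximal $2t$-separated subset of the boundary shows that $|\partial_{\lambda t}Q|\le(\lambda+2)^d|\partial_tQ|$. We use this freely, together with its consequences
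\begin{equation}\label{count}
\#(\omega\cap\partial_sQ)\le C|\partial_1Q|,\qquad \#(\omega\cap Q)\le C(|Q|+|\partial_1Q|).
\end{equation}

\begin{lemma}\label{rank}
{\rm (a)} If $Q$ is the disjoint union of the sets $Q_i$, then
$$
\Big\|n(A_\omega,Q)-\sum_in(A_\omega,Q_i)\Big\|_\infty\le\sum_i\#\{x\in\omega\cap Q_i:\dist(x,Q\setminus Q_i)<s\}.
$$
{\rm (b)} $\|n(A_\omega,Q)-n(A_{\omega'},Q)\|_\infty\le C\,\#\big((\omega\triangle\omega')\cap(Q+B_s)\big)$.
\end{lemma}

\begin{proof}
By the min-max principle, a perturbation of rank $b$ changes a counting function by at most $b$. So does the deletion of $b$ rows and the corresponding columns. In (a), the nonzero rows of $A_\omega|_Q-\bigoplus_iA_\omega|_{Q_i}$ belong to the points counted on the right. In (b), the two matrices coincide once all points within distance $s$ of $\omega\triangle\omega'$ are deleted.
\end{proof}

Let $S_k=[-2^{k-1},2^{k-1})^d$ for $k\ge0$. Let $\CalF_j$ consist of the Borel functions $f:\Omega\to\RR$ with
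$$
|f(\omega)-f(\omega')|\le2^{-jd}\,\#\big((\omega\triangle\omega')\cap S_j\big)\qquad(\omega,\omega'\in\Omega).
$$
For a probability measure $\varphi$ on $\RR^d$ put $(\varphi*f)(\omega)=\int f(\omega+t)\,d\varphi(t)$. Write $\osc f=\sup f-\inf f$.

\begin{definition}
The {\rm defect} of $\Omega$ at scale $2^k$ is
$$
\kappa_k=\inf_{j,\varphi}\Big(2^{-j}+\sup_{f\in\CalF_j}\osc(\varphi*f)\Big),
$$
where $0\le j\le k$ and $\varphi$ runs through the probability measures on $B_{2^k}$.
\end{definition}

The sequence $(\kappa_k)$ is nonincreasing, and $2^{-k}\le\kappa_k\le C$. Recall that a DDSF is uniquely ergodic if and only if the frequency of each pattern along van Hove sequences exists uniformly in $\omega$ (\cite[Theorem 1.7]{LS1}, \cite[Theorem 2.7]{LMS}).

\begin{prop}\label{ue}
If $\Omega$ is uniquely ergodic, then $\kappa_k\to0$.
\end{prop}

\begin{proof}
Fix $j$ and let $f\in\CalF_j$. Subtracting a constant, we may assume $|f|\le C$. If $V(x)$ denotes the Voronoi cell of $x\in\omega$, then
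$$
\int_{B_{2^k}}f(\omega-t)\,dt=\sum_{x\in\omega\cap B_{2^k}}\int_{V(x)}f(\omega-t)\,dt+O(2^{k(d-1)}).
$$
Each summand is bounded by $C$ and is determined by $f$ and the pattern of radius $2R+2^j\sqrt d$ about $x$. There are finitely many such patterns, and their frequencies converge uniformly. Taking for $\varphi$ the normalized Lebesgue measure on $B_{2^k}$, we get $\limsup\kappa_k\le2^{-j}$.
\end{proof}

\section{A trace formula with remainder}

We now bound the error in Shubin's formula by the defects. A smoothed estimate for cubes comes first. The smoothing is then removed by working on all scales at once.

\medskip

Let $\Omega$ be a DDSF with an invariant probability measure $\mu$, and let $A$ have range $s$. For $E\in\RR$ put $U_k(\omega)=2^{-kd}n(A_\omega,S_k)(E)$.

\begin{lemma}\label{smooth}
There are probability measures $\varphi_k$ on $B_{2^k}$ such that $|\varphi_k*U_k-N_A(E)|\le C\kappa_k$ on $\Omega$, for all $E$.
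\end{lemma}

\begin{proof}
For $j\le k$ divide $S_k$ into translates of $S_j$, and let $\sigma_{jk}$ be the uniform distribution on their centres. This is a symmetric measure. Lemma \ref{rank}(a) gives
\begin{equation}\label{split}
|U_k-\sigma_{jk}*U_j|\le C2^{-j}.
\end{equation}
Hence the distribution functions $E\mapsto\int U_k\,d\mu$ converge uniformly, with error $C2^{-k}$, to a right continuous limit. For each $p$ we have $\tr((A_\omega|_{S_k})^p)-\tr(\chi_{S_k}A_\omega^p)=O(2^{k(d-1)})$ uniformly in $\omega$, so their moments converge to those of $\rho_A$. All measures involved have a common compact support. Thus the limit is $N_A$.

Choose $j$ and $\varphi_k$ realizing $\kappa_k$ up to a factor $2$. The function
$$
\omega\mapsto2^{-jd}\,n(A_\omega,\{x:x+B_s\subset S_j\})(E)
$$
differs from $U_j$ by at most $C2^{-j}$, and it lies in $C\CalF_j$ by Lemma \ref{rank}(b). Convolutions commute and do not increase oscillation, so \eqref{split} yields $\osc(\varphi_k*U_k)\le C\kappa_k$. Finally, the $\mu$-mean of $\varphi_k*U_k$ is within $C2^{-k}$ of $N_A(E)$.
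\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be a DDSF with an invariant probability measure, and let $A$ have range $s$. For all $\omega\in\Omega$, all bounded Borel sets $Q$ and all integers $K\ge0$,
$$
\big\|n(A_\omega,Q)-|Q|N_A\big\|_\infty\le C\Big(\kappa_K|Q|+\sum_{k=0}^K\kappa_k\,|\partial_{2^k}Q|\Big).
$$
\end{theorem}

\begin{proof}
Fix $E$ and $\omega$, and abbreviate $n(X)=n(A_\omega,X)(E)$ and $\sigma_k=\sigma_{k-1,k}$. Define functions on $\RR^d$ by
$$
u_k^Q(t)=2^{-kd}n(Q\cap(S_k+t)),\qquad v_0^Q=u_0^Q,\qquad v_k^Q=u_k^Q-\sigma_k*u_{k-1}^Q .
$$
Let $u_k,v_k$ be the same functions with $\RR^d$ in place of $Q$, so that $u_k(t)=U_k(\omega-t)$. By Lemma \ref{rank}(a), $|v_k^Q|$ and $|v_k|$ are at most $C2^{-k}$.

The number $\sum_{k\le K}\int v_k^Q=\int u_K^Q$ is the average of $\sum_Xn(Q\cap X)$, where $X$ runs through the cells of a randomly shifted grid of mesh $2^K$. A given point lies within distance $s$ of another cell with probability at most $C2^{-K}$. By Lemma \ref{rank}(a) and \eqref{count},
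\begin{equation}\label{one}
\Big|n(Q)-\sum_{k=0}^K\int v_k^Q\Big|\le C2^{-K}(|Q|+|\partial_1Q|).
\end{equation}

Let $\check\varphi_k$ be the reflection of the measure in Lemma \ref{smooth}. Put $f_{-1}=\chi_Q$ and $f_k=\check\varphi_k*f_{k-1}$. Then $0\le f_k\le1$ and $\int f_k=|Q|$. Let $c=4+\sqrt d$. If $t\notin\partial_{c2^k}Q$, then $f_k(t)=\chi_Q(t)$, and $S_k+t$ lies either in $Q$ or in its complement. For such $t$ we have $v_k^Q(t)=f_k(t)v_k(t)$. Hence
\begin{equation}\label{two}
\Big|\int v_k^Q-\int f_kv_k\Big|\le C2^{-k}|\partial_{2^k}Q|.
\end{equation}

Put $g_k=f_{k-1}-\sigma_{k+1}*\check\varphi_{k+1}*f_{k-1}$, so that $\check\varphi_k*g_k=f_k-\sigma_{k+1}*f_{k+1}$. Summation by parts gives
$$
\sum_{k=0}^K\int f_kv_k=\int f_{K-1}\,(\varphi_K*u_K)+\sum_{k=0}^{K-1}\int g_k\,(\varphi_k*u_k).
$$
The function $g_k$ has integral $0$, is bounded by $1$ and vanishes outside $\partial_{c2^k}Q$. If every $\varphi_k*u_k$ is replaced by the constant $N_A(E)$, the right hand side therefore becomes $|Q|N_A(E)$. By Lemma \ref{smooth} this replacement costs at most $C\kappa_K|Q|+C\sum_{k<K}\kappa_k|\partial_{2^k}Q|$. Together with \eqref{one}, \eqref{two} and $2^{-k}\le\kappa_k$, this proves the theorem.
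\end{proof}

\begin{remark}\label{recover}{\rm
(a) Let $\Omega$ be uniquely ergodic. Divide by $|Q|$, let $Q$ run through a van Hove sequence, and then let $K\to\infty$. By Proposition \ref{ue} we recover the uniform convergence of \cite[Theorem 3]{LS2}, with no use of minimality. Weak convergence passes to norm limits of operators, so \cite[Theorem 4.3]{LS1} follows as well.

(b) Applied to diagonal operators that mark a pattern, the theorem shows that $\kappa_k\to0$ implies unique ergodicity. So the two conditions are equivalent.}
\end{remark}

Let $\CalR_A(L)$ be the supremum of $\|n(A_\omega,Q)-|Q|N_A\|_\infty$ over all $\omega\in\Omega$ and all convex Borel sets $Q$ of diameter at most $L$. Such sets satisfy $|\partial_tQ|\le CtL^{d-1}$ for $t\le L$. Taking $K$ maximal with $2^K\le L$, we obtain:

\begin{coro}\label{convex}
For $L\ge2$ we have $\CalR_A(L)\le CL^{d-1}\sum_{2^k\le L}2^k\kappa_k$.
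\end{coro}

\section{Model sets}

Here we estimate the defects of cut and project sets and show that the resulting remainders are optimal. Background can be found in \cite[Chapter 7]{BG}.

\medskip

Let $\CalL\subset\RR^d\times\RR^m$ be a lattice that projects injectively to $\RR^d$ and densely to $\RR^m$. Let $a_1,\dots,a_q\in\RR^d$, and let the {\it windows} $W_1,\dots,W_q\subset\RR^m$ be compact, with nonempty interior and boundary of measure zero. For $\theta\in\RR^{d+m}$ put
$$
\Lambda(\theta,W)=\{x:(x,y)\in\CalL+\theta\text{ for some }y\in W\},\qquad\omega_\theta=\bigcup_i\big(a_i+\Lambda(\theta,W_i)\big).
$$
Almost every $\theta$ is {\it nonsingular}, meaning that no point of $\CalL+\theta$ projects into the boundary of a window. The closure $\Omega$ of the set of all $\omega_\theta$ with nonsingular $\theta$ is a DDSF. By compactness of $\RR^{d+m}/\CalL$, each $\omega\in\Omega$ satisfies $\omega_\theta^\circ\subset\omega\subset\omega_\theta$ for some $\theta$, where $\omega_\theta^\circ$ is formed with the interiors of the windows.

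\begin{prop}\label{defect}
If $\CalL+(B_{2^k}\times B_h)=\RR^{d+m}$, then $\kappa_k\le2^{-k}+C\sum_i|\partial_hW_i|$.
\end{prop}

\begin{proof}
Choose a Borel fundamental domain $F\subset B_{2^k}\times B_h$ of $\CalL$. Let $(v,y)$ be uniformly distributed in $F$, and let $\varphi$ be the law of $v$. Take $f\in\CalF_k$ and $\omega\in\Omega$, with $\theta$ as above.

Every point of $S_k$ at which $\omega+v$ and $\omega_{\theta+(v,y)}$ differ has the form $a_i+x$, where $(x,y')\in\CalL+\theta+(v,0)$ and $\dist(y',\partial W_i)\le h$. For fixed $i$, the sets $(x,y')+F$ are disjoint and lie in $(S_k-a_i+B_{2^k})\times\partial_{3h}W_i$. Comparing volumes, we find for almost all $(v,y)$ that
$$
|f(\omega+v)-f(\omega_{\theta+(v,y)})|\le C\sum_i|\partial_hW_i|.
$$
Now average over $F$. The first term gives $(\varphi*f)(\omega)$. The second gives a number independent of $\theta$, because $\theta\mapsto\omega_\theta$ is $\CalL$-periodic.
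\end{proof}

For each $h>0$ the hypothesis holds for large $k$, by density of the projection. Thus $\Omega$ is uniquely ergodic, as is well known. Call $\alpha>0$ a {\it covering exponent} of $\CalL$ if $\CalL+(B_\ell\times B_{C\ell^{-\alpha}})=\RR^{d+m}$ for some $C$ and all large $\ell$.

\begin{lemma}\label{cover}
{\rm (a)} If $\CalL$ is mapped onto itself by the product of an expanding similarity of $\RR^d$ and a similarity of $\RR^m$, both linear, then $d/m$ is a covering exponent.

{\rm (b)} For Haar almost every unimodular lattice, every $\alpha<d/m$ is a covering exponent.
\end{lemma}

\begin{proof}
(a) The map preserves volume, so its two ratios are $\lambda>1$ and $\lambda^{-d/m}$. Apply its powers to a bounded fundamental domain.

(b) The map $g_\ell(x,y)=(x/\ell,\ell^{d/m}y)$ preserves volume. By Siegel's mean value theorem \cite{Si}, the probability that a lattice has a nonzero point in a given set is at most the volume of that set. Let $\varepsilon>0$. By the Borel--Cantelli lemma, almost surely $g_\ell\CalL$ has no nonzero vector shorter than $\ell^{-\varepsilon}$ for all large $\ell=2^k$. By Minkowski's second theorem its covering radius is then $O(\ell^{\varepsilon(d+m)})$. Apply $g_\ell^{-1}$ and take $\varepsilon$ small.
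\end{proof}

\begin{theorem}\label{model}
Let the windows be convex, let $\alpha$ be a covering exponent of $\CalL$, and let $A$ have finite range. Then for $L\ge2$,
$$
\CalR_A(L)\le\begin{cases}CL^{d-1}\log L&\text{if }\alpha\ge1,\\ C_\alpha L^{d-\alpha}&\text{if }\alpha<1.\end{cases}
$$
In particular, for almost every lattice $\CalR_A(L)=O(L^{d-\min\{1,d/m\}+\varepsilon})$ for all $\varepsilon>0$.
\end{theorem}

\begin{proof}
Convex windows satisfy $|\partial_hW_i|\le Ch$ for $h\le1$. So $\kappa_k=O(2^{-k}+2^{-\alpha k})$ by Proposition \ref{defect}. Apply Corollary \ref{convex} and Lemma \ref{cover}(b).
\end{proof}

For lower bounds we use the $\CalL$-periodic function $D(\theta)=\#(\Lambda(\theta,W)\cap Q)$. It is the periodization of $\chi_{Q\times W}$. Hence its Fourier coefficient at a point $(\xi,\eta)$ of the dual lattice $\CalL^*$ is
\begin{equation}\label{fourier}
\widehat D(\xi,\eta)=\operatorname{covol}(\CalL)^{-1}\,\widehat{\chi_Q}(\xi)\,\widehat{\chi_W}(\eta).
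\end{equation}
The next proposition shows that the exponent $d-\min\{1,d/m\}$ cannot be lowered.

\begin{prop}
{\rm (a)} If $A_\omega$ is not diagonal for $\mu$-almost every $\omega$, then $\CalR_A(L)\ge c_AL^{d-1}$ for some $c_A>0$ and all large $L$.

{\rm (b)} Let $m>d$. For every $\CalL$ there is a convex window $W$ such that the operator $A=0$ satisfies $\CalR_A(L)\ge cL^{d-d/m}/\log L$ for some $c>0$ and arbitrarily large $L$.
\end{prop}

\begin{proof}
(a) Let $c_v$ be the mean of $\sum_x|A_\omega(x,x+v)|^2$ per unit volume. For a cube $Q$ of diameter $L$,
$$
\int\big(\tr(\chi_QA_\omega^2)-\tr((A_\omega|_Q)^2)\big)\,d\mu=\sum_{v\ne0}c_v\,|Q\setminus(Q-v)|.
$$
The right hand side is at least a positive multiple of $L^{d-1}$. The left hand side is the mean of $\int E^2\,d(|Q|N_A-n(A_\omega,Q))(E)$, which is $O(\CalR_A(L))$ by partial integration.

(b) By Minkowski's first theorem, for each $L\in\NN$ there is a nonzero $(\xi_L,\eta_L)\in\CalL^*$ with $\|\xi_L\|\le1/(2L)$ and $\|\eta_L\|\le CL^{d/m}$. Density of the projection excludes nonzero dual vectors $(0,\eta)$, so $\|\eta_L\|\to\infty$. For $Q=[0,L)^d$ we have $|\widehat{\chi_Q}(\xi_L)|\ge(2L/\pi)^d$. Since $n(0,Q)(0)=D$, by \eqref{fourier} it suffices to find $W$ with
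\begin{equation}\label{baire}
|\widehat{\chi_W}(\eta_L)|>(\|\eta_L\|\log L)^{-1}
\end{equation}
for infinitely many $L$.

The convex bodies form a Baire space in the Hausdorff metric. Those satisfying \eqref{baire} for some $L\ge L_0$ form an open set, and we show that it is dense. Pass to a subsequence with $e_L=\eta_L/\|\eta_L\|\to e$. Given $W$, choose $t$ slightly below $\max_W\langle\cdot,e\rangle$, and let $a>0$ be the area of the section of $W$ at height $t$. For large $L$, the intersections of $W$ with the half spaces $\langle y,e_L\rangle\le t$ and $\langle y,e_L\rangle\le t+1/(2\|\eta_L\|)$ are both close to $W$. Their Fourier transforms at $\eta_L$ differ by a number of modulus $(a+o(1))/(\pi\|\eta_L\|)$. So one of them satisfies \eqref{baire}.
\end{proof}

Lemma \ref{cover}(a) applies with $d=m=2$ to the vertex sets of Ammann--Beenker tilings and of rhombic Penrose tilings. We need the description of the latter, due to de Bruijn; see \cite[Example 7.11]{BG} or \cite[Section 2]{HL}. Let $\zeta=e^{2\pi i/5}$ and $\lambda=(1+\sqrt5)/2$. Let $x\mapsto x^\star$ be the automorphism of $\QQ(\zeta)$ with $\zeta^\star=\zeta^2$. Put $\mathfrak p=(1-\zeta)\ZZ[\zeta]$, an ideal of index $5$, and let $P\subset\CC$ be the convex hull of the fifth roots of unity. Then $\CalL=\{(x,x^\star):x\in\mathfrak p\}$, $a_i=i$ for $i=1,\dots,4$, and the windows are $P-1$, $-\lambda P-2$, $\lambda P-3$, $-P-4$. Multiplication by $(\lambda,\lambda^\star)=(\lambda,-1/\lambda)$ preserves $\CalL$.

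\begin{theorem}\label{penrose}
On the Penrose system, $\CalR_A(L)\le CL\log L$ for every $A$ of finite range and $L\ge2$. There is an $A$ of finite range with $\CalR_A(L)\ge cL\log L$ for some $c>0$ and all large $L$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{model} with $\alpha=1$. Each of the four parts of $\omega$ is relatively dense, uniformly in $\omega$. So for large $s$, a point $x$ lies in the first part if and only if no $y\in\omega$ with $\|y-x\|\le s$ has $y-x\in-1+\mathfrak p$. Hence multiplication by $0$ on the first part and by $1$ elsewhere is an operator $A$ of finite range. For $Q=LP$ the number $n(A_{\omega_\theta},Q)(0)$ equals, up to a shift of $\theta$, the function $D(\theta)=\#(\Lambda(\theta,P)\cap LP)$.

For $a\in\ZZ[\lambda]$ the vector $\gamma(a)=(2a,2a^\star)$ lies in $\CalL^*$, since its scalar product with $(x,x^\star)$ is the field trace of $ax$. The pentagon $P$ has exactly one vertical edge. Thus the length of its vertical sections is a piecewise linear function with exactly one jump. Partial integration shows that, for real $b$, $|b\,\widehat{\chi_P}(b)|$ is bounded and has a positive limit as $|b|\to\infty$. By \eqref{fourier} there are $c_1,C_1,b_0>0$ such that, for $a\neq0$,
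$$
|\widehat D(\gamma(a))|\le\frac{C_1L}{|aa^\star|},\qquad\text{and}\qquad|\widehat D(\gamma(a))|\ge\frac{c_1L}{|aa^\star|}\quad\text{if }L|a|,\,|a^\star|\ge b_0.
$$

Fix an even power $u\ge\max\{3,b_0\}$ of $\lambda$ with $4C_1/(u-2)\le c_1/2$. Then $u^\star=1/u$. Put $J=\lfloor\log_u(L/b_0)\rfloor$. Following Hal\'asz \cite{Hal}, consider
$$
\Pi(\theta)=\prod_{j=1}^J\big(1+\cos(2\pi\langle\gamma(u^{-j}),\theta\rangle+\beta_j)\big)\ge0 .
$$
We choose $\beta_j$ so that the mean of $D$ times the $j$-th cosine is $|\widehat D(\gamma(u^{-j}))|\ge c_1L$. The nonconstant terms of $\Pi$ have frequencies $\gamma(a)$, where $a=\sum\epsilon_ju^{-j}$ with $\epsilon_j\in\{0,\pm1\}$. If $p\le q$ are the first and last indices with $\epsilon_j\ne0$, then $|a|\ge u^{-p}/2$ and $|a^\star|\ge u^q/2$. In particular $\Pi$ has mean $1$. For given $p<q$ the moduli of the coefficients add up to $2^{q-p-1}$. Integrating over the torus with its normalized measure, we get
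\begin{align*}
2\CalR_A(2L)&\ge\int\big(D-|Q|N_A(0)\big)(\Pi-1)\\
&\ge c_1LJ-4C_1LJ\sum_{l\ge1}2^{l-1}u^{-l}\ge\tfrac12c_1LJ.\qedhere
\end{align*}
\end{proof}

\section{The local trace formula}

From now on no invariant measure is needed. We compare the counting function with
$$
\nloc(A_\omega,Q)(E)=\tr\big(\chi_Q\,\chi_{(-\infty,E]}(A_\omega)\big),
$$
whose mean is the other side $|Q|N_A(E)$ of Shubin's formula. Constants may now depend on $A$.

\medskip

Fix $\omega$ and $Q$, and let $H=A_\omega|_Q$. Let $v=\#(\omega\cap Q)$, and let $b\le v$ be the number of {\it boundary points}, that is, of $x\in\omega\cap Q$ with $A_\omega(x,y)\ne0$ for some $y\notin Q$. Let $\nu$ and $\nu_0$ be the measures with distribution functions $\nloc(A_\omega,Q)$ and $n(A_\omega,Q)$. Both have mass $v$. Put
$$
G(z)=\int\frac{d(\nu-\nu_0)(x)}{x-z}=\tr\big(\chi_Q(A_\omega-z)^{-1}\chi_Q-(H-z)^{-1}\big).
$$
The operator under the trace equals $-(H-z)^{-1}\chi_QA_\omega(1-\chi_Q)(A_\omega-z)^{-1}\chi_Q$ and has rank at most $b$. Therefore
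\begin{equation}\label{G}
|G(E+iy)|\le b\min\{2/y,\ \|A_\omega\|/y^2\}\qquad(y>0).
\end{equation}
For the smoothed step $\psi_\eta(x)=\frac12-\frac1\pi\arctan\frac{x-E}\eta$, integration in $y$ gives
\begin{equation}\label{step}
\int\psi_\eta\,d(\nu-\nu_0)=-\frac1\pi\int_\eta^\infty\operatorname{Re}G(E+iy)\,dy .
\end{equation}
To pass to a sharp step we must control the clustering of eigenvalues.

\begin{lemma}\label{arith}
Suppose the matrix elements of $A$ are algebraic numbers. Let $I$ be an interval of length at most $e^{-t}$, $t>0$. Then $\nu_0(I)-\max_{x\in I}\nu_0(\{x\})\le Cv/\sqrt t$.
\end{lemma}

\begin{proof}
The matrix elements lie in a number field $\KK$ and become algebraic integers after multiplication by some $q\in\NN$. Let $M\ge1$ bound the absolute row sums of all matrices obtained from the $A_\omega$ by an embedding of $\KK$ into $\CC$. Let $\lambda_1,\dots,\lambda_v$ be the eigenvalues of $H$. Let $Z$ be the product of $q(\lambda_i-\lambda_j)$ over the $p\le v^2$ ordered pairs with $\lambda_i\ne\lambda_j$.

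Up to sign, $Z$ is the lowest nonvanishing coefficient of the characteristic polynomial of $q(H\otimes1-1\otimes H)$. So it is a nonzero algebraic integer in $\KK$. An embedding sends it to the corresponding coefficient for the conjugate matrix, which is a product of $p$ eigenvalues of modulus at most $2qM$. As the norm of $Z$ has modulus at least $1$, we obtain
$$
\sum_{\lambda_i\ne\lambda_j}\log\frac{2M}{|\lambda_i-\lambda_j|}\le[\KK:\QQ]\,v^2\log(2qM).
$$
All terms are nonnegative, and those with $\lambda_i,\lambda_j\in I$ are at least $t$. If $a$ is the largest multiplicity in $I$, there are at least $\nu_0(I)(\nu_0(I)-a)\ge(\nu_0(I)-a)^2$ such terms.
\end{proof}

\begin{theorem}\label{local}
Let $\Omega$ be any DDSF, and let $A$ be an operator of finite range with algebraic matrix elements. For all $\omega\in\Omega$ and all bounded Borel sets $Q$,
$$
\|n(A_\omega,Q)-\nloc(A_\omega,Q)\|_\infty\le C\big(|Q|^{2/3}|\partial_1Q|^{1/3}+|\partial_1Q|\big).
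$$
\end{theorem}

\begin{proof}
By \eqref{count} it suffices to prove the bound $Cv^{2/3}b^{1/3}$. If $b=0$, then $\nu=\nu_0$. Otherwise put $t=(v/b)^{2/3}\ge1$ and fix $E$.

Atoms are handled as in \cite[Section 6]{LV}. An eigenvector of $H$ that vanishes at all boundary points is an eigenvector of $A_\omega$ supported in $Q$. The span of these vectors contributes the same measure to $\nu$ and to $\nu_0$. Subtracting it leaves positive measures $\nu',\nu_0'$ with $\nu'-\nu_0'=\nu-\nu_0$, and every atom of $\nu_0'$ has mass at most $b$. Let $I_0=\{x:|x-E|\le e^{-t}/2\}$. Lemma \ref{arith} gives
$$
\nu_0'(I_0)\le b+Cv/\sqrt t .
$$

Let $y=e^{-2t}$, $I_1=[E-y,E+y]$ and $P(x)=y^2/((x-E)^2+y^2)$. Then $P\ge1/2$ on $I_1$ and $P\le4e^{-2t}$ outside $I_0$. Moreover $|\int P\,d(\nu'-\nu_0')|=y|\operatorname{Im}G(E+iy)|\le2b$ by \eqref{G}. Hence
$$
(\nu'+\nu_0')(I_1)\le4b+4\int P\,d\nu_0'\le C(b+v/\sqrt t).
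$$

Finally let $\eta=e^{-3t}$. By \eqref{G} and \eqref{step}, $|\int\psi_\eta\,d(\nu-\nu_0)|\le Cbt$. The function $|\psi_\eta-\chi_{(-\infty,E]}|$ is at most $1$ on $I_1$ and at most $e^{-t}$ elsewhere. Altogether
$$
|(\nu-\nu_0)((-\infty,E])|\le C(bt+v/\sqrt t)=2Cv^{2/3}b^{1/3}.
$$
This is the required bound.
\end{proof}

By Remark \ref{recover}(a), Lemma \ref{arith} passes to the limit along large cubes:

\begin{coro}\label{holder}
If in addition $\Omega$ is uniquely ergodic, then every interval $I$ with $0<|I|<1$ satisfies
$$
\rho_A(I)-\max_{x\in I}\rho_A(\{x\})\le C\big(\log(1/|I|)\big)^{-1/2}.
$$
In particular, the continuous part of $N_A$ has this modulus of continuity.
\end{coro}

\begin{remark}{\rm
Theorem \ref{local} covers, for instance, the adjacency operators and graph Laplacians of tilings of finite local complexity. Lemma \ref{arith} is the classical discriminant argument, or L\"uck's lemma \cite{Lu} applied to $H\otimes1-1\otimes H$. Related arithmetic results, among them estimates at a fixed algebraic energy, are in \cite{Ve,Th}. Corollary \ref{holder} may be compared with the theorem of Craig and Simon \cite{CS} for Schr\"odinger operators on $\ZZ^d$, where there are no atoms and the exponent is $1$.}
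\end{remark}

\section{Operators with a large local remainder}

It remains to show that neither the exponent nor the presence of an arithmetic hypothesis in Theorem \ref{local} is an artefact of the proof.

\medskip

We place eigenvalues just above $E$ inside the sample and just below $E$ outside, on as many scales as possible. Each scale moves a fixed amount of spectral weight across a single bond. The mechanism was suggested by the chains with exponentially graded couplings in \cite{VRL}. To produce very small scales with few sites we raise a small number to a high power, as is done for nonsymmetric integer matrices in \cite{ALPS}, following Mignotte.

\begin{theorem}\label{sharp}
Let $d\ge1$ and $p\ge0$. There are a DDSF $\Omega$ in $\RR^d$ and an operator $A$ of finite range, whose matrix elements take at most $p$ irrational values, with the following property. For arbitrarily large $L$ there are $\omega\in\Omega$ and a cube $Q$ of side $L$ with
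$$
\|n(A_\omega,Q)-\nloc(A_\omega,Q)\|_\infty\ge\begin{cases}cL^{d-1/3}&\text{if }p=0,\\ L^{d-1/(p+3)}/\log L&\text{if }p\ge1,\end{cases}
$$
where $c>0$ is a constant.
\end{theorem}

\begin{proof}
We view a finite real symmetric matrix $H$ as a graph with edge weights and vertex potentials. Unless specified, weights are $1$ and potentials are $0$. The {\it Green function} of a graph with root $o$ is $g(z)=(H-z)^{-1}(o,o)$. Suppose a new root of potential $V$ is joined, with weights $a_i$, to the roots of disjoint graphs with Green functions $g_i$. By Schur's formula the new Green function is
\begin{equation}\label{schur}
1\Big/\Big(V-z-\sum a_i^2g_i\Big).
\end{equation}
We describe M\"obius maps by $2\times2$ matrices.

Fix $r_1,\dots,r_p\in\{2^i3^j:i,j\in\ZZ\}$. For a large integer $k$ put
$$
J=k^{p+1},\qquad\varepsilon=4^{-J},\qquad t_l=r_l+2^{-k^l}\quad(1\le l\le p).
$$
Constants implied by $O$ and $\asymp$ may depend on $p$ and the $r_l$, but not on $k$.

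\smallskip
{\it Step 1: Attenuators.} Append to the root $x$ a path $x,x',x''$, with weight $a$ on the edge $xx'$, and take $x''$ as the new root. By \eqref{schur} the Green function changes by
\begin{equation}\label{twostep}
g\mapsto\frac{z+a^2g}{1-z(z+a^2g)} .
\end{equation}
For $|a|\le1$ this map has matrix $\diag(a^2,1)+O(z)$. We call the operation a {\it spacer} if $a=1$, and an {\it attenuator} with factor $1/4$ if $a=1/2$.

For $1\le l\le p$ we obtain the factor $4^{-k^l}$ as follows. Give $xx'$ the weight $t_l$. Join $x$ to $x'$ also by a bypass with $2n$ inner vertices and weights $b_1,\dots,b_{2n+1}\in\{\pm1,2,3\}$. The matrix of the inner vertices is invertible. Eliminating them at $z=0$ leaves the potentials at $x,x'$ unchanged and adds
$$
(-1)^n\,\frac{b_1b_3\cdots b_{2n+1}}{b_2b_4\cdots b_{2n}}
$$
to the weight of $xx'$. We arrange this number to be $-r_l$, with $n$ independent of $l$ and $k$. For small $z$, elimination adds further holomorphic terms $O(z)$ to this weight and to the two potentials. We complete the attenuator by $n$ spacers.

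Every attenuator thus adds $O(1)$ vertices. It acts by a matrix $\diag(q,1)+O(z)$, where $q\le1/4$ is its factor. This matrix is holomorphic on a disc $|z|\le z_0\le1/2$ independent of $k$. If $z_0$ is small enough, the map sends $\{|g|\le2\}$ into itself. By expansion in base $k$, every $4^{-i}$ with integer $0\le i\le J$ is a product of $O(k)$ available factors.

\smallskip
{\it Step 2: Resonators.} Start with one vertex of potential $-1$ and apply $O(k)$ attenuators of total factor $\varepsilon$. The resulting Green function $g_*$ is holomorphic and bounded by $2$ for $|z|\le z_0$. It satisfies $g_*(0)=-\varepsilon$ and, being a Green function, $g_*'(0)\ge0$. Let $w(z)=z+O(z^3)$ solve $w+1/w=1/z-z$ near $0$, and put $f=w+z+g_*$. Then $f(0)=-\varepsilon$, $2\le f'(0)=O(1)$, and $f''=O(1)$ on a fixed disc. So $f$ has a real zero $E\asymp\varepsilon$, and $f'(E)\asymp1$. From now on
$$
z=E+\zeta,\qquad0<|\zeta|\le2\varepsilon^2,\qquad|\operatorname{Re}\zeta|\le\operatorname{Im}\zeta .
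$$

Append one more vertex, which gives the Green function $-1/(z+g_*)$. Next append $j\le k$ times a new root that carries an additional leaf. By \eqref{schur}, each of these steps acts by $g\mapsto1/(w+1/w-g)$. It therefore multiplies $X=(g-w)/(1-wg)$ by $w^2$. We arrive at
$$
X=-w^{2j}\,\frac{1+w(z+g_*)}{f}=-\frac{w(E)^{2j}}{f'(E)\,\zeta}\,(1+O(k\varepsilon)),\qquad g=\frac{X+w}{1+wX}.
$$
So $g$ is the image of $-w(E)^{2j}/(f'(E)\zeta)$ under a matrix $1+O(k\varepsilon)$. Now apply $O(k)$ attenuators of total factor $4^{-i}$, where $0\le i\le J/2$. The combined matrix is
$$
\diag(4^{-i},1)+O(k\varepsilon)=\big(1+O(k\varepsilon^{1/2})\big)\diag(4^{-i},1).
$$
Finally append a root of potential $\mp1$. We call the result a {\it resonator}. It has $O(k)$ vertices. Since $|\zeta/(\delta\mp\zeta)|\le\sqrt2$ for real $\delta$, its Green function is
\begin{equation}\label{unit}
\frac{\zeta}{\delta\mp\zeta}+O(k\varepsilon^{1/2}),\qquad\text{where }\delta=\frac{4^{-i}w(E)^{2j}}{f'(E)} .
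\end{equation}
Let $\CalD$ be the set of these $\delta$ for $2\le j\le k$ and $0\le i\le J/2$. For large $k$, any two of them differ by a factor of at least $4$. Moreover $kJ/4\le\#\CalD\le kJ$ and $\max\CalD\le\varepsilon^2$. The number $\eta=\frac12\min\CalD$ satisfies $\log(1/\eta)=O(kJ)$.

\smallskip
{\it Step 3: Summation.} If the vertex $x'$ of a spacer is also joined to the root of a resonator with Green function $h$, then $g$ is replaced by $g+h$ in \eqref{twostep}. The matrix of this step is $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)+O(\varepsilon)$. Starting from the empty graph, where $g=0$, attach in this way one resonator for each $\delta\in\CalD$. Between two attachments insert as many plain spacers as the largest resonator has vertices. The upper and lower signs in \eqref{unit} give graphs $\Gamma_+$ and $\Gamma_-$ with $O(k^2J)$ vertices.

Each step matrix is within $O(k\varepsilon^{1/2})$ of the unipotent matrix formed with the main term of \eqref{unit}, or of the identity. All partial products of these comparison matrices have norm $O(kJ)$. As $\varepsilon$ decays faster than any power of $k$, expanding the product shows that the Green functions of $\Gamma_\pm$ are
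\begin{equation}\label{sum}
g_\pm(z)=\sum_{\delta\in\CalD}\frac\zeta{\delta\mp\zeta}+O(\varepsilon^{1/3}).
\end{equation}

\smallskip
{\it Step 4: The remainder.} Join a central vertex to the roots of $\Gamma_+$ and $\Gamma_-$ and to one end of a path. As the path grows, its Green function tends to $(-z+i\sqrt{4-z^2})/2$, locally uniformly in the upper half plane. Take it so long that its Green function is $i+O(\varepsilon)$ at all $z=E+iy$ with $\eta\le y\le\varepsilon^2$. For these $z$, \eqref{sum} gives $g_++g_-=iS+O(\varepsilon^{1/3})$, where
$$
0\le S=\sum_{\delta\in\CalD}\frac{2\delta y}{\delta^2+y^2}\le6
$$
because $\CalD$ is lacunary. So the Green function at the centre is $g_c=i/(1+S)+O(\varepsilon^{1/3})$.

Define $\nu,\nu_0,G$ as in Section 4, for the whole graph and the sample $\Gamma_+$. Here $b=1$, and Schur's formula gives $G=g_c\,g_+'$. Cauchy's estimate for \eqref{sum} on the disc $|\zeta-iy|\le y/2$ yields
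$$
g_+'(E+iy)=\sum_{\delta\in\CalD}\frac\delta{(\delta-iy)^2}+O(\varepsilon^{1/3}/y),
$$
and the sum has modulus at most $3/y$. Hence
$$
-\operatorname{Re}G(E+iy)\ge\frac17\sum_{\delta\in\CalD}\frac{2\delta^2y}{(\delta^2+y^2)^2}-O(\varepsilon^{1/3}/y).
$$
Each summand has integral $3/10$ over $[\delta/2,\delta]\subset[\eta,\varepsilon^2]$. The error term integrates to $o(1)$ over $[\eta,\varepsilon^2]$. By \eqref{G}, the range $y\ge\varepsilon^2$ contributes $O(J)$ to \eqref{step}. For large $k$ we conclude that
\begin{equation}\label{large}
\int\psi_\eta\,d(\nu-\nu_0)\ge\frac{kJ}{400}=\frac{k^{p+2}}{400}.
\end{equation}
The function $\psi_\eta$ is an average of functions $\chi_{(-\infty,E']}$, with $E'$ Cauchy distributed. So the left hand side of \eqref{large} is a lower bound for $\sup_{E'}|(\nu-\nu_0)((-\infty,E'])|$.

\smallskip
{\it Step 5: The Delone system.} Because of the spacers, the number of vertices at any given graph distance from the centre is bounded by an absolute constant. List the vertices of $\Gamma_+$ by decreasing distance, and then the others by increasing distance. The graph becomes a band matrix whose width $\beta$ is an absolute constant, and $\Gamma_+$ becomes an interval of indices. The entries are among the symbols $0,\pm1,\frac12,2,3,t_1,\dots,t_p$.

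Enumerate the $(\beta+1)$-tuples of these symbols by $1,\dots,a$. Let $\Omega$ consist of all translates of sets $\{x_n:n\in\ZZ\}\times\ZZ^{d-1}$ with $x_{n+1}-x_n\in\{1,\dots,a\}$. This is a DDSF. Let $A$ be the symmetric operator that acts along the lines parallel to the first axis, with the gap $x_{n+1}-x_n$ prescribing the matrix elements between $x_n$ and $x_n,\dots,x_{n+\beta}$. It has finite range and depends only on $(t_1,\dots,t_p)$.

For a suitable $\omega$, the operator on every line is the direct sum of our graph and a zero operator. The vertices of $\Gamma_+$ are the points of a half open interval $I$ of integer length $L$, where $k\le L=O(k^{p+3})$. For $Q=I\times[0,L)^{d-1}$, the bound \eqref{large} is multiplied by $L^{d-1}$. This settles the case $p=0$.

For $p\ge1$ we need one tuple $(t_l)$ that serves infinitely many $k$. The numbers $2^i3^j$ are dense in $(0,\infty)$. Given a nonempty open box $U\subset(1,2)^p$, choose $(r_l)\in U$. Then choose $k$ so large that $(t_l)\in U$ and the left hand side of \eqref{large} exceeds $L^{1-1/(p+3)}/\log L$. With the graph, $E$ and $\eta$ fixed, that left hand side is continuous in $(t_l)$. The inequality therefore persists on an open box with closure in $U$. Repeat this with $k\to\infty$, and take $(t_l)$ in the intersection of the nested boxes.
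\end{proof}

\begin{remark}{\rm
Since $p$ is arbitrary, there is no $\gamma>0$ such that the local remainder is $O(L^{d-\gamma})$ for all operators of finite range. The system in Step 5 is not uniquely ergodic, which Theorem \ref{local} does not require. Theorems \ref{penrose} and \ref{sharp} show sharpness over classes of operators. They leave open whether a particular operator, such as the Laplacian of a Penrose tiling, has a smaller remainder.}
\end{remark}

\end{document}
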